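\documentclass{amsart}

\usepackage[a4paper,hmargin=3.3cm,vmargin=3.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\ptl}{\partial}
\newcommand{\Sg}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\stres}{\mathbb{S}^3}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\be}{\mathcal{B}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\tube}{\mathcal{W}}
\newcommand{\escpr}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the minimality of Pansu spheres in $\stres$]
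{A short proof of the area-minimizing properties \\ of Pansu spheres in the sub-Riemannian $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hurtado and Rosales proved that, in the sub-Riemannian $3$-sphere, the totally geodesic half-spheres spanning a Hopf fiber have least area, and that the Pansu balls solve the isoperimetric problem among sets which lie in a vertical solid tube, contain one cross-section of the tube and avoid the opposite one. We give short self-contained proofs of both theorems, equality cases included, by estimating the fluxes of two explicit horizontal vector fields. The argument treats regular and singular points alike. As a result, the uniqueness statement for the Plateau problem, previously known for $C^2$ surfaces, holds for $C^1$ surfaces.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The planes orthogonal to the Hopf fibers turn the round sphere $\stres$ into a sub-Riemannian manifold $(\stres,g_h)$, the positively curved counterpart of the first Heisenberg group. This note deals with the \emph{Plateau problem} and the \emph{isoperimetric problem} for the associated area. In both problems the expected solutions come from the \emph{Pansu spheres} $\{\s_\la\}_{\la\geq 0}$, a family of surfaces of revolution with constant mean curvature found by Hurtado and Rosales~\cite{hr1}.

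Pansu~\cite{pansu} conjectured that the analogous spheres in the Heisenberg group are isoperimetric. Extending work of Danielli, Garofalo and Nhieu~\cite{dgn}, Ritor\'e~\cite{ritore} confirmed this by calibration among the sets lying between a horizontal disk and the vertical cylinder over it. Franceschi, Leonardi and Monti~\cite{flm} refined his method to obtain quantitative inequalities. A recent preprint by Chen, Kao and Lien~\cite{ckl} presents a proof of the full conjecture in that group, through elliptic approximation and second variation estimates. In $(\stres,g_h)$, the isoperimetric regions of class $C^2$ are known to be bounded by Pansu spheres~\cite{hr4}.

Our purpose is to simplify the proofs of the two main results of Hurtado and Rosales in \cite{hr}. The first one \cite[Thm.~4.1]{hr} says that the totally geodesic half-spheres with boundary $C_0=\{0\}\times\sph^1$ have least area among compact orientable $C^1$ surfaces with that boundary, and that there are no other minimizers of class $C^2$. The second one \cite[Thm.~5.1]{hr} is the spherical version of Ritor\'e's theorem. The proofs in \cite{hr}, which are the only ones we know of, build calibrations from foliations with constant mean curvature. The hardest step is uniqueness for the Plateau problem. It uses Jacobi fields on ruled surfaces, the description of singular curves due to Cheng, Hwang, Malchiodi and Yang~\cite{chmy}, and the orthogonality condition along these curves of Ritor\'e and Rosales~\cite{rr}. These tools need $C^2$ regularity, and uniqueness among $C^1$ surfaces was left open in \cite[Sect.~1]{hr}.

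In Theorems~\ref{th:plateau} and \ref{th:iso} we recover both results, and settle the $C^1$ case, using only the theorems of Stokes and Peano and the area formula. We work with a horizontal orthonormal frame $\{R,W\}$, where $R$ is normal and $W$ is tangent to the Clifford tori around $C_0$. The flux of $W$ through any oriented surface spanning $C_0$ is $\pm\pi^2/2$, which bounds the area from below. The main observation is that, in case of equality, $R$ is tangent to the surface at all points where it is defined, \emph{singular or not}. The surface is then a product over a curve in a torus, and one angular coordinate of this curve is monotone with total increment zero. For the isoperimetric problem we estimate the two components of the horizontal normal separately. The component along $R$ gives the volume, and the component along $W$ is controlled because the integral curves of $W$ must enter and leave the competitor. So the competitor is neither cut nor approximated, and no variation formula is needed.

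Several ideas are borrowed. The fields $W$ and $\la\tan\om\,R\pm q_\la W$ behind our estimates are, up to sign, the calibrations of \cite[Prop.~3.2]{hr} written in coordinates. The plan of bounding $A-2\la V$ first and then comparing different spheres is that of \cite{ritore,hr}, and Ritor\'e relates it to the classical work of Schwarz and Schmidt. Both papers also study equality by following integral curves, within the regular set. Lemma~\ref{lem:flow} is an elementary case of Nagumo's invariance theorem, and counting crossings is the usual device behind the Cauchy and Crofton formulas.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:spheres} we compute the area and volume of the Pansu spheres. Section~\ref{sec:plateau}, which depends only on Section~\ref{sec:prelim}, treats the Plateau problem, and Section~\ref{sec:iso} treats the isoperimetric problem.

\section{Preliminaries}
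\label{sec:prelim}

\subsection{The sub-Riemannian sphere in cylindrical coordinates}

Let $\tor:=\mathbb{R}/2\pi\mathbb{Z}$. We write the points of the unit sphere $\stres\subset\mathbb{C}^2$ as
\[
(z_1,z_2)=(\cos\om\,e^{i\tau},\,\sin\om\,e^{i\vt}),\qquad \om\in[0,\pi/2],\quad \tau,\vt\in\tor.
\]
The angle $\vt$ is smooth off the circle $L:=\{\om=0\}$, and $\tau$ is smooth off the circle $C_0:=\{\om=\pi/2\}$. In inequalities we take $\tau\in(-\pi,\pi]$. On $M:=\stres-(L\cup C_0)=(0,\pi/2)\times\tor^2$ the round metric and its volume form, for a suitable orientation, are
\[
g=d\om^2+\cos^2\om\,d\tau^2+\sin^2\om\,d\vt^2,\qquad
dv=\sin\om\cos\om\,d\om\wedge d\vt\wedge d\tau.
\]
We denote the volume by $V$, so that $V(\stres)=2\pi^2$.

A tangent vector is \emph{horizontal} if it is orthogonal to the Hopf field $T(p):=ip=\ptl_\tau+\ptl_\vt$, and $g_h$ is the restriction of $g$ to such vectors. The \emph{vertical translations} $\varphi_t(p):=e^{it}p$ preserve $g$ and $T$. The vector fields
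\[
R:=\ptl_\om,\qquad W:=\tan\om\,\ptl_\tau-\cot\om\,\ptl_\vt
\]
form an orthonormal basis of the horizontal plane at each point of $M$.

\subsection{Area and flux}

As in \cite{hr}, surfaces are embedded. The (sub-Riemannian) \emph{area} of a $C^1$ surface $\Sg$ is
\[
A(\Sg):=\int_\Sg|N_h|\,da,
\]
where $N_h$ is the horizontal part of a unit normal $N$, and $da$ is the Riemannian area element. The set $\Sg\cap M$ is dense and has full measure in $\Sg$. On this set
\[
|N_h|^2=N_R^2+N_W^2,\qquad\text{where } N_R:=\escpr{N,R},\quad N_W:=\escpr{N,W}.
\]
If $\Sg$ is oriented by $N$, then contracting $dv$ with $R$ and with $W$ gives, on $\Sg\cap M$,
\begin{equation}
\label{eq:flux}
N_R\,da=\sin\om\cos\om\,d\vt\wedge d\tau,\qquad
N_W\,da=d\om\wedge(\cos^2\om\,d\tau+\sin^2\om\,d\vt).
\end{equation}

\subsection{Tangent vector fields}

The following standard fact will be used for both equality cases.

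\begin{lemma}
\label{lem:flow}
Let $Z$ be a smooth vector field on an open set $U\subset\stres$, and let $S$ be a $C^1$ surface without boundary which is relatively closed in $U$. If $Z$ is tangent to $S$, then every integral curve of $Z$ in $U$ that meets $S$ is contained in $S$.
\end{lemma}

\begin{proof}
In a $C^1$ chart of $S$ the field $Z|_S$ is continuous, so Peano's theorem gives a local integral curve inside $S$ through any point of $S$. Since $Z$ is smooth on $U$, its integral curves are unique. Hence the set of times at which one of them lies in $S$ is open, and it is also closed.
\end{proof}

\section{Area and volume of the Pansu spheres}
\label{sec:spheres}

For $\la\geq0$ let $r_\la:=\operatorname{arccot}\la\in(0,\pi/2]$, and put
\[
q_\la(\om):=\sqrt{1-\la^2\tan^2\om}\ \text{ if }\om<r_\la,\qquad q_\la(\om):=0\ \text{ if }\om\geq r_\la.
\]
With $k:=\sqrt{1+\la^2}$, the \emph{Pansu sphere} of \cite{hr1,hr} is the union of the curves
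\[
s\in[0,\pi/k]\longmapsto e^{-i\la s}\Big(\cos ks+\frac{i\la}{k}\sin ks,\ \frac{e^{i\theta}}{k}\sin ks\Big),\qquad\theta\in\tor.
\]
Let $\la>0$. Differentiation along these curves gives $\dot\om=\pm q_\la(\om)$ and $\dot\tau=\la\tan^2\om$. The coordinate $\om$ goes from $0$ to $r_\la$ and back, while $\tau$ increases from $0$ to $\tau_\la:=\pi(1-\la/k)$. We center the sphere by applying $\varphi_{-\tau_\la/2}$, which changes neither areas nor volumes. It then becomes the boundary $\s_\la$ of the ball
\[
\be_\la:=\{\om\leq r_\la,\ |\tau|\leq\rho_\la(\om)\},\qquad
\rho_\la(\om):=\int_\om^{r_\la}\frac{\la\tan^2x}{q_\la(x)}\,dx.
\]
For $\la=0$ the same translation gives the boundary $\s_0$ of $\be_0:=\{\operatorname{Re}z_1\geq0\}$, and we set $\rho_0:=\pi/2$. Finally, we define
\[
m(\la):=V(\be_\la),\qquad I(\la):=4\pi\int_0^{\pi/2}q_\la(\om)\sin^2\om\,d\om.
\]

\begin{proposition}
\label{prop:spheres}
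The function $m$ is a decreasing bijection from $[0,\infty)$ onto $(0,\pi^2]$. For any $\la,\mu\geq0$ we have $I(\la)+2\la\,m(\mu)\geq A(\s_\mu)$, with equality if and only if $\la=\mu$.
\end{proposition}

\begin{proof}
For $\la>0$ we integrate $m(\la)=4\pi\int_0^{r_\la}\rho_\la\sin\om\cos\om\,d\om$ by parts and substitute $x=\la\tan\om$. This gives
\begin{equation}
\label{eq:volume}
m(\la)=2\pi\int_0^{r_\la}\frac{\la\tan^2\om}{q_\la(\om)}\,\sin^2\om\,d\om
=2\pi\int_0^1\frac{x^4\,dx}{(\la^2+x^2)^2\sqrt{1-x^2}}.
\end{equation}
The last expression equals $\pi^2=m(0)$ at $\la=0$, is continuous, and decreases strictly to $0$. The first claim follows.

On each of the graphs $\tau=\pm\rho_\mu(\om)$, equation \eqref{eq:flux} yields $|N_h|\,da=q_\mu^{-1}\sin^2\om\,d\om\,d\vt$. Together with \eqref{eq:volume} this shows that $A(\s_\mu)=I(\mu)+2\mu\,m(\mu)$. For fixed $\om$ the function $\alpha\mapsto q_\alpha(\om)$ is absolutely continuous, with derivative $-\alpha\tan^2\om/q_\alpha(\om)$ as long as it is positive. So Fubini's theorem and \eqref{eq:volume} give $I(\la)-I(\mu)=-2\int_\mu^\la m(\alpha)\,d\alpha$. Therefore
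\[
I(\la)+2\la\,m(\mu)-A(\s_\mu)=2\int_\mu^\la\big(m(\mu)-m(\alpha)\big)\,d\alpha,
\]
which is positive whenever $\la\neq\mu$.
\end{proof}

\section{The Plateau problem for a Hopf fiber}
\label{sec:plateau}

For $t\in[0,2\pi)$ let $\hs_t:=\{\tau=t\}\cup C_0$. These are the totally geodesic half-spheres with boundary $C_0$, denoted by $\s_0^+(t)$ in \cite{hr}. The next statement is \cite[Thm.~4.1]{hr}, without the $C^2$ hypothesis in the equality case.

\begin{theorem}
\label{th:plateau}
Every compact orientable $C^1$ surface $\Sg\subset\stres$ with $\ptl\Sg=C_0$ satisfies $A(\Sg)\geq\pi^2/2$. Equality holds if and only if $\Sg=\hs_t$ for some $t\in[0,2\pi)$.
\end{theorem}

\begin{proof}
Orient $\Sg$ so that $\vt$ increases along $\ptl\Sg$, and take $h\in C_c^\infty(0,\pi/2)$. The $1$-forms $\big(\int_0^\om h\big)\,d\vt$ and $\big(\int_{\pi/2}^\om h\big)\,d\tau$ are smooth on all of $\stres$. Indeed, their coefficients are locally constant near $L\cup C_0$, the first one vanishes near $L$, and the second one vanishes near $C_0$. By Stokes' theorem,
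\begin{equation}
\label{eq:stokes}
\int_\Sg h(\om)\,d\om\wedge d\vt=2\pi\int_0^{\pi/2}h(\om)\,d\om,\qquad
\int_\Sg h(\om)\,d\om\wedge d\tau=0.
\end{equation}
We apply the first identity to $h\sin^2\om$ and the second one to $h\cos^2\om$, add them, and let $h\to1$ pointwise with $0\leq h\leq1$. From \eqref{eq:flux} and dominated convergence we get
\[
A(\Sg)\geq\int_\Sg N_W\,da=2\pi\int_0^{\pi/2}\sin^2\om\,d\om=\frac{\pi^2}{2}.
\]
On $\hs_t$ we have $|N_h|\,da=\sin^2\om\,d\om\,d\vt$ by \eqref{eq:flux}, so that $A(\hs_t)=\pi^2/2$.

Suppose now that $A(\Sg)=\pi^2/2$. By continuity $|N_h|=N_W$ at every point of $\Sg\cap M$, that is, $N_R=0$ and $N_W\geq0$. Thus $R=\ptl_\om$ is tangent to $\Sg\cap M$, and Lemma~\ref{lem:flow} gives
\[
\Sg\cap M=(0,\pi/2)\times\Gamma,\qquad\Gamma\subset\tor^2.
\]
Since $\Sg$ is compact and transversal to the torus $\{\om=\pi/4\}$, the set $\Gamma$ is a finite disjoint union of simple closed $C^1$ curves. We parameterize them regularly as $(\tau(s),\vt(s))$, with $d\om\wedge ds$ positive on $\Sg\cap M$. Then \eqref{eq:stokes} and the inequality $N_W\geq0$ become
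\[
\int_\Gamma d\vt=2\pi,\qquad\int_\Gamma d\tau=0,\qquad
\cos^2\om\;\tau'(s)+\sin^2\om\;\vt'(s)\geq0\quad\text{for all }\om\in(0,\pi/2).
\]
Letting $\om\to0$ we find $\tau'\geq0$. Hence $\tau'=0$ by the second identity, and then $\vt'>0$. So each component of $\Gamma$ is a circle $\{t\}\times\tor$ contributing $2\pi$ to $\int_\Gamma d\vt$, and there is exactly one component. Taking closures, we conclude that $\Sg=\hs_t$.
\end{proof}

\section{The isoperimetric problem in a vertical solid tube}
\label{sec:iso}

For $\la>0$ consider the \emph{vertical solid tube} $\tube_\la:=\{\om\leq r_\la\}$. The great sphere $\sph^2:=\{\operatorname{Im}z_1=0\}$ cuts it in two disks: the \emph{equatorial disk} $D_\la:=\tube_\la\cap\{\tau=0\}$ of $\be_\la$, and the opposite disk $\tube_\la\cap\{\tau=\pi\}$. As usual, a set with $C^1$ boundary is understood to lie locally on one side of its boundary. Up to the translation made in Section~\ref{sec:spheres}, the next statement is \cite[Thm.~5.1]{hr}.

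\begin{theorem}
\label{th:iso}
Let $\la>0$, and let $\Om\subset\tube_\la$ be a set with $C^1$ boundary $\Sg$ such that $\overline{\Om}\cap\sph^2=D_\la$ and $V(\Om)\leq V(\stres)/2$. Let $\mu\geq0$ be determined by $V(\be_\mu)=V(\Om)$. Then $A(\Sg)\geq A(\s_\mu)$, and equality implies $\overline{\Om}=\be_\mu$.
\end{theorem}

\begin{proof}
We may assume that $\Om$ is closed. Let $N$ be the outer unit normal, and abbreviate $r:=r_\la$, $q:=q_\la(\om)$ and $\rho:=\rho_\la$.

The vector field $\tan\om\,R=-\nabla\log|z_1|$ is smooth on $\stres-C_0$. Its divergence is $(\sin\om\cos\om)^{-1}\,\ptl_\om(\sin^2\om)=2$, so that
\begin{equation}
\label{eq:R}
\int_\Sg\tan\om\,N_R\,da=2\,V(\Om).
\end{equation}

Next we estimate $N_W$. On the open set $U:=\{0<\om<r,\ |\tau|<\pi\}$ define
\[
P:=(\om,u):U\to(0,r)\times\tor,\qquad u:=\vt+\tau\cot^2\om.
\]
The fibers of $P$ are the integral curves of $W$ in $U$, and $\tau$ increases from $-\pi$ to $\pi$ along each of them. The compact set $\Om$ contains $D_\la$ and avoids $\{\tau=\pi\}$. Hence each fiber has a last point and a first point in $\Om$, and these belong respectively to $E_+$ and $E_-$, where
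\[
E_\pm:=\Sg\cap U\cap\{\pm\tau\geq0,\ \pm N_W\geq0\}.
\]
Thus $P(E_\pm)=(0,r)\times\tor$. By \eqref{eq:flux} we have $N_W\,da=\sin^2\om\,d\om\wedge du$ on $\Sg\cap U$. The area formula \cite[Sect.~3.3]{eg} implies that $\int_E|P^*\eta|\geq\int_{P(E)}|\eta|$ for any $C^1$ map $P$ between surfaces, any Borel set $E$ and any continuous $2$-form $\eta$. Taking $\eta=q\sin^2\om\,d\om\wedge du$ we get $\int_{E_\pm}q\,|N_W|\,da\geq I(\la)/2$. As $N_W=0$ on $E_+\cap E_-$, it follows that
\begin{equation}
\label{eq:W}
\int_\Sg q\,|N_W|\,da\geq\int_{E_+\cup E_-}q\,|N_W|\,da\geq I(\la).
\end{equation}

On $\tube_\la$ the pair $(\la\tan\om,q)$ is a unit vector of $\mathbb{R}^2$. The Cauchy--Schwarz inequality, \eqref{eq:R}, \eqref{eq:W} and Proposition~\ref{prop:spheres} now give
\begin{equation}
\label{eq:chain}
A(\Sg)\geq\int_\Sg\big(\la\tan\om\,N_R+q\,|N_W|\big)\,da\geq2\la\,V(\Om)+I(\la)\geq A(\s_\mu).
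\end{equation}

Suppose that $A(\Sg)=A(\s_\mu)$. Then $\mu=\la$ by Proposition~\ref{prop:spheres}. Moreover,
\begin{equation}
\label{eq:equality}
q\,N_R=\la\tan\om\,|N_W|\quad\text{and}\quad\tau N_W\geq0\qquad\text{on }\Sg\cap U.
\end{equation}
The first relation is the equality case of Cauchy--Schwarz. The second one holds because $\{\tau N_W<0\}$ is open in $\Sg\cap U$ and disjoint from $E_+\cup E_-$, so that equality in \eqref{eq:W} forces it to be empty.

We claim that $\Sg$ does not meet $G:=U\cap\{|\tau|<\rho(\om)\}$. First, $\Sg$ does not meet $D_\la\cap U$. At a common point the two surfaces would be tangent, since $D_\la\subset\Om$. As $R$ is tangent to $D_\la$ and $W$ is not, we would get $N_R=0$ and $N_W\neq0$, against \eqref{eq:equality}. Second, by \eqref{eq:equality} the smooth vector field
\[
Z_\pm:=R\mp\frac{\la\tan\om}{q}\,W
\]
on $U$ is tangent to $\Sg$ in $U\cap\{\pm\tau>0\}$. Along its integral curves $\om$ increases with unit speed and $\pm\tau-\rho(\om)$ is constant. For a curve starting at a point of $\Sg\cap G\cap\{\pm\tau>0\}$ this constant is negative. Since $\rho(r)=0$, the curve reaches $\tau=0$ at some $\om<r$. By Lemma~\ref{lem:flow} it stays in the closed set $\Sg$ until then, and so it produces a point of $\Sg\cap D_\la\cap U$. This contradiction proves the claim.

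The set $G$ is connected, meets $\Om$ and avoids $\ptl\Om$. Hence $\be_\la=\overline{G}\subset\Om$. As $V(\Om)=V(\be_\la)$, the open set $\operatorname{int}(\Om)-\be_\la$ is empty, and therefore $\Om=\be_\la=\be_\mu$.
\end{proof}

\begin{remark}
The volume constraint is needed in the last step. For small $c>0$ the set $\{\om\leq r_\la,\ |\tau|\leq\rho_\la(\om)+c\}$ has $C^1$ boundary, is tangent to $\s_\la$ along the equator $\ptl D_\la$, and gives equality in the first two inequalities of \eqref{eq:chain}. This reflects the fact that $q_\la$ is not Lipschitz at $r_\la$. It is the reason for arguing inside $\be_\la$ instead of following curves issuing from the equator.
\end{remark}

\end{document}
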